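\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\si{\sigma}
\def\dd{\,\textup{d}}
\def\ee{\mathbf{e}}
\def\re{\operatorname{Re}}

\title[The convergence set of Hardy--Littlewood series]{The convergence set of Hardy--Littlewood series and their even continued fraction expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_s(x,t)=\sum_{k\ge1}e^{i\pi k^2x+2i\pi kt}/k^s$ with $s\in(1/2,1]$. Rivoal and Seuret expanded $F_s(x,0)$ along the even continued fraction of $x$ under a Diophantine hypothesis, and conjectured that a weaker one suffices. We prove that none is needed: at every irrational $x$, the expansion converges if and only if $F_s(x,0)$ does, and the two sums agree.

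For every $t$, we give a necessary and sufficient condition for the convergence of $F_s(x,t)$ in terms of the convergents of $x$. We show that the expansion remains valid at every irrational point of convergence once its terms are suitably grouped, and that it can fail without grouping.

Finally, for $s<1$, we find the $x$ for which the series converges for all $t$, and we compute the Hausdorff dimension of the divergence set at a fixed $t$, apart from one critical value of $s$.
\end{abstract}

\maketitle

\section{Introduction}

Riemann's function $\sum_{k\ge1}\sin(\pi k^2x)/k^2$ is the imaginary part of the member $s=2$, $t=0$ of the family
$$
F_s(x,t)=\sum_{k=1}^\infty\frac{e^{i\pi k^2x+2i\pi kt}}{k^s},
$$
whose study goes back to Hardy and Littlewood~\cite{HL}. For $\frac12<s\le1$, these series converge almost everywhere in each variable, but they diverge on a dense subset of the plane. Rivoal and Seuret~\cite{RS} raised the problem of describing the set of convergence, and related it to even continued fractions. We solve this problem here, and we remove the hypothesis from their expansion of $F_s(x,0)$.

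For real $N\ge0$, let $F_{s,N}(x,t)$ be the sum of the terms with $k\le N$. We omit the variable $t$ when it is $0$. We write $\rho=e^{i\pi/4}$, $\si(x)$ for the sign of $x$, and $\{x\}$ for its fractional part. The even continued fraction map $T(x)=-1/x \bmod 2$ acts on the irrational numbers of $(-1,1)$. Given such a number $x$ and $t\in\R$, we start from $x_0=x$, $t_0=t$, $\beta_0=\omega_0=1$ and put
\begin{gather*}
\tau_j=\{\si(x_j)t_j\},\qquad x_{j+1}=T(x_j),\qquad t_{j+1}=\tau_j/x_j,\\
\beta_{j+1}=\beta_j|x_j|,\qquad \omega_{j+1}=\omega_j\,\rho^{\si(x_j)}e^{-i\pi\tau_j^2/x_j}.
\end{gather*}
For $s>0$, there is a function $\Omega_s$ such that
\begin{equation}\label{onestep}
F_{s,N}(x,t)=\Omega_s(x,t)+\omega_1|x|^{s-\frac12}F_{s,N|x|}(x_1,t_1)+\OO\big(N^{-s}|x|^{-1/2}\big).
\end{equation}
This is~\cite[Theorem 2]{RS}, where $\Omega_s$ is given by an integral formula. We only need~\eqref{onestep}, which we take as the definition of $\Omega_s$ and recover in Section~\ref{sec:iter}. Formal iteration suggests that $F_s(x,t)$ is the limit of
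$$
\Sigma_J(x,t)=\sum_{j=0}^{J-1}\omega_j\,\beta_j^{s-\frac12}\,\Omega_s(x_j,t_j).
$$
When $t=0$, all the $t_j$ vanish and the expected identity is
\begin{equation}\label{identity}
F_s(x)=\sum_{j=0}^\infty e^{i\frac\pi4\sum_{\ell<j}\si(T^\ell x)}\,|xT(x)\cdots T^{j-1}(x)|^{s-\frac12}\,\Omega_s\big(T^j(x)\big).
\end{equation}

Let $(P_n/Q_n)_{n\ge0}$ be the regular convergents of $x$, with $P_0/Q_0=\lfloor x\rfloor$, and set
$$
c_n=\frac{Q_{n+1}^{(1-s)/2}}{Q_n^{s/2}}\quad(s<1),\qquad\qquad c_n=\frac{\log Q_{n+1}}{\sqrt{Q_n}}\quad(s=1).
$$
By~\cite[Theorem 1]{RS}, the series $F_s(x,t)$ converges for all $t$ when $\sum c_n<\infty$. Identity~\eqref{identity} is proved in~\cite[Theorem 3]{RS} under a hypothesis which forces its right-hand side to converge absolutely. That hypothesis is verified there when the irrationality exponent of $x$ is less than $1+\frac{2+s}{3-s}$. Rivoal and Seuret conjectured that $\sum c_n<\infty$ already implies~\eqref{identity}.

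\subsection{Statement of the main results}

For a reduced fraction $p/q$ and $r\in\Z+pq/2$, we use the normalized Gauss sum
$$
g(p/q,r)=\frac1{\sqrt q}\sum_{k=1}^qe^{i\pi(pk^2+2rk)/q},
$$
which has modulus $1$.

\begin{theo}\label{th:main}
Let $s\in(\frac12,1]$ and let $x\in(-1,1)$ be irrational. The following assertions are equivalent.

$(a)$ The series $F_s(x)$ converges.

$(b)$ The series on the right-hand side of~\eqref{identity} converges.

$(c)$ The series $\displaystyle\sum_{n\,:\,P_nQ_n\ \mathrm{even}}g(P_n/Q_n,0)\,e^{(-1)^ni\pi(1-s)/4}\,c_n$ converges.

\noindent When they hold, identity~\eqref{identity} is true.
\end{theo}

Since $\sum c_n<\infty$ implies $(c)$, this contains the conjecture. There are two earlier results on the relation between $(a)$ and $(c)$, both stated with the convergents of $x/2$. Seuret and Ubis~\cite{SU} proved that absolute convergence of a series of type $(c)$ is sufficient, and that its terms must tend to $0$. Chamizo, C\'ordoba and Ubis~\cite{CCU} obtained the exact criterion for $s=1$. What is new is therefore $(a)\Leftrightarrow(b)$ together with the identity, for all $s$, and $(a)\Leftrightarrow(c)$ for $s<1$.

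The obstacle met in~\cite{RS} is that the errors in~\eqref{onestep} accumulate while the orbit of $x$ stays near the parabolic fixed points $\pm1$ of $T$. The next theorem shows that they cancel.

\begin{theo}\label{th:iter}
For any $s>0$, any irrational $x\in(-1,1)$, any $t\in\R$, $J\ge0$ and $N>0$,
$$
F_{s,N}(x,t)=\Sigma_J(x,t)+\omega_J\beta_J^{s-\frac12}F_{s,N\beta_J}(x_J,t_J)+\OO\Big(\frac1{N^s\sqrt{\beta_J-\beta_{J+1}}}\Big),
$$
where the implicit constant is absolute.
\end{theo}

We turn to the set of convergence for arbitrary $t$. For $h\ne0$ and $\theta\in\R$, let $L(h,\theta)=(|h|^{1/2}+|\theta|)^{-1}$, and define
\begin{align*}
\lambda_s(L)&=L^{1-s},&\Phi_s(h,\theta)&=\int_0^\infty e^{i\pi hu^2+2i\pi\theta u}\,\frac{\dd u}{u^s}\qquad(s<1),\\
\lambda_1(L)&=\log L,&\Phi_1(h,\theta)&=\log L(h,\theta).
\end{align*}
For $n\ge2$, let $r_n$ be an element of $\Z+P_nQ_n/2$ nearest to $Q_nt$, and put
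\begin{gather*}
h_n=x-\frac{P_n}{Q_n},\qquad\theta_n=t-\frac{r_n}{Q_n},\qquad L_n=L(h_n,\theta_n),\\
w_n=\frac{\lambda_s(L_n)}{\sqrt{Q_n}},\qquad W_n=\frac{g(P_n/Q_n,r_n)}{\sqrt{Q_n}}\,\Phi_s(h_n,\theta_n).
\end{gather*}

\begin{theo}\label{th:crit}
$(i)$ Let $s\in(\frac12,1]$, let $x$ be irrational and let $t\in\R$. Then $F_s(x,t)$ converges if and only if $w_n\to0$ and the series $\sum W_n$ converges.

$(ii)$ The condition $w_n\to0$ cannot be omitted: for some $s\in(\frac12,\frac34)$, some irrational $x$ and some $t$, we have $\sum|W_n|<\infty$ while $F_s(x,t)$ diverges.
\end{theo}

The cases $x\in\mathbb Q$ and $s\le\frac12$ are elementary, and are recorded in Section~\ref{sec:rest}. Convergence is thus characterized for all real $s$, $x$ and $t$.

\subsection{More results for arbitrary $t$}

It is stated in~\cite{RS}, without a detailed proof, that $\Sigma_J(x,t)\to F_s(x,t)$ for each $t$ and almost all $x$. In view of Theorem~\ref{th:main}, one might expect this at every point of convergence. This is false as it stands, but it becomes true when the terms are grouped.

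\begin{theo}\label{th:twist}
Let $s\in(\frac12,1]$.

$(i)$ If $x\in(-1,1)$ is irrational and $F_s(x,t)$ converges, then $\Sigma_J(x,t)\to F_s(x,t)$ as $J\to\infty$ through the infinite set of indices such that $|x_J|<\frac12$.

$(ii)$ If moreover $c_n\to0$, the restriction on $J$ can be removed. In particular, if $\sum c_n<\infty$, then $\Sigma_J(x,t)\to F_s(x,t)$ for every $t$.

$(iii)$ There is an irrational $x\in(0,1)$ such that, for $t$ in a set of positive measure, $F_s(x,t)$ converges and the sequence $(\Sigma_J(x,t))_J$ is unbounded.
\end{theo}

Next, the sufficient condition of~\cite[Theorem 1]{RS} for convergence at all $t$ is also necessary.

\begin{theo}\label{th:allt}
Let $s\in(\frac12,1)$ and let $x$ be irrational with $\sum c_n=\infty$. Then $F_s(x,t)$ diverges for all $t$ in a dense $G_\delta$ set, and $F_s(x,\cdot)$ is essentially unbounded on every interval.
\end{theo}

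For $s=1$, the corresponding criterion for boundedness was recently proved by Chen~\cite[Section 3]{Chen}.

Finally, let $\mu(t)\in[2,\infty]$ be the irrationality exponent of $t$, with $\mu(t)=\infty$ for $t\in\mathbb Q$. Let $D_s(t)$ be the set of real $x$ at which $F_s(x,t)$ diverges.

\begin{theo}\label{th:dim}
Let $s\in(\frac12,1)$, $t\in\R$ and $\mu=\mu(t)$. If $s>1-\frac1{2\mu}$, then $D_s(t)$ is empty. If $s<1-\frac1{2\mu}$, then
$$
\dim_HD_s(t)=\max\Big(\frac52-3s,\ 2-2s-\frac1{2\mu}\Big).
$$
\end{theo}

For almost every $t$, the dimension is therefore $\frac52-3s$ when $s<\frac34$, and the series converges at every $x$ when $s>\frac34$. We do not compute the dimension at the critical value $s=1-\frac1{2\mu}$.

\subsection{Remarks on the methods}

Treating a whole passage near $\pm1$ as a single step is the idea of Schweiger's jump transformation~\cite{Sch}, which Cellarosi~\cite{Cel} used to renormalize theta sums with $t=0$. For Theorem~\ref{th:iter}, we observe that all the theta sums met during such a passage have the same dual sum, up to a shift of at most one term.

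Theorem~\ref{th:crit} relies on a major arc approximation of the kind found by Fiedler, Jurkat and K\"orner~\cite{FJK}, applied between consecutive denominators as in~\cite{SU,CCU}. The proof of Theorem~\ref{th:allt} has the same scheme as Chen's: nested intervals, and two moments of Gauss sums. For $s<1$ the intervals can be too short for the completion method of~\cite{Chen}, and we average along a progression adapted to the previous resonance instead. The use of the Duffin--Schaeffer theorem with denominators depending on $t$, as in Theorem~\ref{th:dim}, appears in~\cite{BENV} for $s=2$. Related dimension results for large Weyl sums are in~\cite{BCS,Bar}.

Section~\ref{sec:basic} collects the classical tools. Theorems~\ref{th:iter} and~\ref{th:crit} are proved in Sections~\ref{sec:iter} and~\ref{sec:crit}, and Theorem~\ref{th:main} is deduced in Section~\ref{sec:main}. The last three sections contain the proofs of Theorems~\ref{th:twist}, \ref{th:allt} and~\ref{th:dim}.

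\section{Basic properties of continued fractions and theta sums}\label{sec:basic}

We write $\ee(z)=e^{2i\pi z}$ and $S_u=F_{0,u}$, and $\|z\|$ is the distance from $z$ to $\Z$. Unless otherwise stated, $s\in(\frac12,1]$ and implicit constants depend at most on $s$.

The sign of $h_n$ is $(-1)^n$, and
\begin{equation}\label{cf}
Q_nQ_{n+1}\le\frac1{|h_n|}\le Q_n(Q_n+Q_{n+1})\le2Q_nQ_{n+1}.
\end{equation}
The same inequalities hold with $h_n$ replaced by $P_m/Q_m-P_n/Q_n$, for any $m>n$. Since $Q_{n+2}\ge2Q_n$, the numbers $\eta_n=Q_n^{1/2-s}\log(2Q_n)$ have a finite sum.

The following two estimates are classical. See~\cite{HL,Mor,FJK}, and also~\cite[Section 3]{RS}.

\begin{prop}[Hardy--Littlewood]\label{HL}
For $u\ge0$, with absolute implicit constants:

$(i)$ if $0<|x|\le1$ and $|t|\le1$, then
$$
S_u(x,t)=\frac{\rho^{\si(x)}}{\sqrt{|x|}}\sum_{1\le k\le u|x|}e^{-i\pi(k-\si(x)t)^2/x}+\OO\Big(\frac1{\sqrt{|x|}}\Big);
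$$

$(ii)$ if $p/q$ is a convergent of $x$ and $t\in\R$, then $S_u(x,t)\ll u/\sqrt q+\sqrt q$.
\end{prop}

A translation of the summation index only changes $t$ and introduces a factor of modulus $1$. Hence $(ii)$ holds on any interval of length $u$.

For $r\in\Z+pq/2$, the summand of $g(p/q,r)$ has period $q$ in $k$. Expanding $|g|^2$ then gives $|g|=1$, and translating $k$ by an integer $d$ gives
\begin{equation}\label{gshift}
g(p/q,r+dp)=e^{-i\pi(pd^2+2rd)/q}\,g(p/q,r).
\end{equation}
Clearly $g$ also has period $q$ in $r$.

We use van der Corput's first and second derivative tests for integrals, and his second derivative test for sums~\cite[Lemmas 4.2, 4.4 and Theorem 5.9]{Tit}.

\begin{lem}\label{lem:int}
Let $h\neq0$, $f(u)=hu^2/2+\theta u$ and $L=L(h,\theta)$. Then $|f(u)|\le u/L$ for $0\le u\le L$, and
$$
\int_A^B\ee(f(u))\,u^{-s}\dd u\ll L^{1-s}\qquad(L\le A\le B\le\infty).
$$
\end{lem}

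\begin{proof}
The first claim is clear. For the second one, we may assume by scaling that $L=1$. The second derivative test gives
\begin{equation}\label{second}
\int_A^B\ee(f(u))\,u^{-s}\dd u\ll|h|^{-1/2}A^{-s}\qquad(A>0),
\end{equation}
which suffices if $|h|\ge\frac14$. Otherwise $|\theta|\ge\frac12$. On the range $u\le1/(4|h|)$ we then have $|f'|\ge\frac14$, so this range contributes $\OO(1)$. By~\eqref{second}, the remaining range contributes $\OO(|h|^{s-1/2})=\OO(1)$.
\end{proof}

In particular $\Phi_s(h,\theta)\ll L^{1-s}$ for $s<1$. Since $1<L_n\le\sqrt{2Q_nQ_{n+1}}$ for $n\ge2$, we have in all cases
\begin{equation}\label{Wwc}
|W_n|\ll w_n\ll c_n.
\end{equation}

For $\frac12\le s<1$, $h>0$ and $y\in\R$, a rotation of the path of integration by $\pi/4$ gives
\begin{equation}\label{scale}
\Phi_s(h,y\sqrt h)=h^{\frac{s-1}2}\Psi_s(y),\qquad\Psi_s(y)=\rho^{1-s}\int_0^\infty e^{-\pi v^2+2i\pi\rho yv}\,\frac{\dd v}{v^s}.
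\end{equation}
Moreover $\Phi_s(-h,-\theta)=\overline{\Phi_s(h,\theta)}$. The function $\Psi_s$ is entire. Replacing $v$ by $v/y$ and using dominated convergence, we get
\begin{equation}\label{ell}
\lim_{y\to+\infty}y^{1-s}\Psi_s(y)=\ell_s:=e^{i\pi(1-s)/2}\,\Gamma(1-s)\,(2\pi)^{s-1},
\end{equation}
locally uniformly in $s\in[\frac12,1)$. Finally, for each $s\in(\frac12,1]$ there is $C_s>0$ such that
\begin{equation}\label{Phi0}
\Phi_s(h,0)=C_s\,e^{\si(h)i\pi(1-s)/4}\,\lambda_s(|h|^{-1/2}).
\end{equation}

\section{Proof of Theorem~\ref{th:iter}}\label{sec:iter}

In this section $s>0$ is arbitrary and all implicit constants are absolute. Put
$$
\delta_j=1-|x_j|,\qquad Z_j(u)=\omega_j\beta_j^{-1/2}S_{u\beta_j}(x_j,t_j),
$$
so that $\beta_j\delta_j=\beta_j-\beta_{j+1}$. Since $t_j\equiv\si(x_j)\tau_j \pmod 1$, Proposition~\ref{HL}$(i)$ shows that
\begin{equation}\label{Zstep}
Z_j(u)-Z_{j+1}(u)\ll\beta_{j+1}^{-1/2}\qquad(u\ge0).
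\end{equation}

\subsection{Passages near $\pm1$}

\begin{lem}\label{lem:run}
Let $a\le b$, and assume that $|x_j|>\frac12$ for $a\le j<b$. Then for these $j$,
\begin{equation}\label{delta}
\delta_{j+1}=\frac{\delta_j}{|x_j|},\qquad\frac1{\delta_{j+1}}=\frac1{\delta_j}-1.
\end{equation}
Moreover, $Z_a(u)-Z_b(u)\ll(\beta_b\delta_b)^{-1/2}$ for all $u\ge0$.
\end{lem}

\begin{proof}
Replacing $(x,t)$ by $(-x,-t)$ replaces each $(x_j,t_j)$ by its opposite and conjugates each $Z_j$. We may therefore assume that $x_a>0$. On $(\frac12,1)$ we have $T(y)=2-1/y\in(0,1)$. So $x_a,\dots,x_b$ are positive and $\delta_{j+1}=1/x_j-1$, which gives~\eqref{delta}. In particular, $\kappa=\beta_j\delta_j$ does not depend on $j\in[a,b]$.

Since $e^{i\pi k^2}=\ee(-k/2)$, we have $S_v(x_j,t_j)=S_v(-\delta_j,\tau_j-\frac12)$. We apply Proposition~\ref{HL}$(i)$ to the latter sum. For $a\le j\le b$, we obtain
\begin{equation}\label{dual}
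Z_j(u)=\frac{\overline\rho}{\sqrt\kappa}\sum_{1\le k\le u\kappa}z_j(k)+\OO(\kappa^{-1/2}),\qquad z_j(k)=\omega_j\,e^{i\pi(k-\frac12+\tau_j)^2/\delta_j}.
\end{equation}

For $a\le j<b$, write $\tau_{j+1}=\tau_j/x_j-m_j$, where $m_j\in\{0,1\}$. Let $k\in\Z$ and $l=k-\frac12$. Since $x_j=1-\delta_j$,
$$
\frac{x_j}{\delta_j}\Big(l+\frac{\tau_j}{x_j}\Big)^2-\frac{\tau_j^2}{x_j}=\frac{(l+\tau_j)^2}{\delta_j}-l^2.
$$
Also $\rho\,e^{-i\pi l^2}=1$, because $l^2\in\frac14+2\Z$. By the definition of $\omega_{j+1}$, these two facts give the exact identity
$$
z_{j+1}(k+m_j)=z_j(k).
$$

At most one of the $m_j$ is equal to $1$. Indeed, $m_j=1$ implies $\tau_{j+1}<1/x_j-1=\delta_{j+1}$. Furthermore, if $\tau_i<\delta_i$ with $i<b$, then $\tau_i/x_i<\delta_{i+1}<1$, so that $m_i=0$ and $\tau_{i+1}<\delta_{i+1}$.

Hence $z_b(k+m)=z_a(k)$ for all $k$, with $m\in\{0,1\}$. The sums in~\eqref{dual} for $j=a$ and $j=b$ thus differ by at most two terms of modulus $1$.
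\end{proof}

By~\eqref{delta}, the inequality $|x_j|>\frac12$ cannot hold for all large $j$. So $|x_j|<\frac12$ infinitely often, and $\beta_j\to0$.

\subsection{End of the proof}

Let $j_1<\dots<j_r$ be the indices $j<J$ such that $|x_j|<\frac12$. We use~\eqref{Zstep} at these indices, and Lemma~\ref{lem:run} on the intervals $[0,j_1]$, $[j_1+1,j_2]$, \dots, $[j_r+1,J]$ (on $[0,J]$ if $r=0$). Since $\beta_{j_i}\delta_{j_i}>\beta_{j_i+1}$, we find
$$
Z_0(u)-Z_J(u)\ll\sum_{i=1}^r\beta_{j_i+1}^{-1/2}+(\beta_J\delta_J)^{-1/2}.
$$
Each of the numbers $\beta_{j_i+1}$ is at most half the preceding one, and the last one is at least $\beta_J$. Therefore
\begin{equation}\label{Zall}
Z_0(u)-Z_J(u)\ll(\beta_J\delta_J)^{-1/2}\qquad(u\ge0).
\end{equation}

The functions $Z_j$ vanish on $[0,1)$, and partial summation gives
$$
Y_j(N):=\omega_j\beta_j^{s-\frac12}F_{s,N\beta_j}(x_j,t_j)=\frac{Z_j(N)}{N^s}+s\int_0^N\frac{Z_j(u)}{u^{s+1}}\dd u.
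$$
So if $|Z_i-Z_j|\le C$ everywhere, then $Y_i(N)-Y_j(N)$ has a limit as $N\to\infty$, and it differs from this limit by at most $2CN^{-s}$. With~\eqref{Zstep}, this proves~\eqref{onestep}, and shows that $Y_j-Y_{j+1}$ tends to $\omega_j\beta_j^{s-1/2}\Omega_s(x_j,t_j)$. Hence $Y_0-Y_J$ tends to $\Sigma_J(x,t)$, and~\eqref{Zall} gives the theorem. \qed

\section{Proof of Theorem~\ref{th:crit}}\label{sec:crit}

\subsection{Proof of part $(i)$}

\begin{lem}\label{lem:block}
Let $x$ be irrational. Assume that $p/q$ is a convergent of $x$, or that $q=1$ and $|x-p|<1$. Let $r\in\Z+pq/2$ satisfy $|qt-r|\le\frac12$, and put
$$
h=x-\frac pq,\quad\theta=t-\frac rq,\quad L=L(h,\theta),\quad\eta=q^{\frac12-s}\log(2q).
$$
If $\max\big(q,\frac1{2q|h|}\big)\le B\le\frac1{q|h|}$, then
\begin{gather}
F_{s,B}(x,t)-F_{s,q}(x,t)=\frac{g(p/q,r)}{\sqrt q}\,\Phi_s(h,\theta)+\OO(\eta),\label{block1}\\
\eta+\max_{q\le N\le B}|F_{s,N}(x,t)-F_{s,q}(x,t)|\asymp\eta+\frac{|\lambda_s(L)|}{\sqrt q}.\label{block2}
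\end{gather}
\end{lem}

\begin{proof}
Write $g=g(p/q,r)$ and $f(u)=hu^2/2+\theta u$. We first show that
\begin{equation}\label{major}
S_N(x,t)=\frac g{\sqrt q}\int_0^N\ee(f(u))\dd u+\OO(\sqrt N)\qquad(q\le N\le B).
\end{equation}
Let $\chi$ be a smooth function equal to $1$ on $[0,N]$, supported in $[-q,N+q]$ and monotone on the two remaining intervals, with $\chi''\ll q^{-2}$. By Proposition~\ref{HL}$(ii)$ and partial summation (trivially if $q=1$), replacing the sharp cutoff in $S_N$ by $\chi$ costs $\OO(\sqrt q)$. Poisson summation in each class modulo $q$ then gives
$$
S_N(x,t)=\frac1{\sqrt q}\sum_{m\in\Z}g(p/q,r+m)\int_\R\chi(u)\,\ee(f_m(u))\dd u+\OO(\sqrt q),
$$
where $f_m(u)=f(u)-mu/q$.

On the support of $\chi$ we have $|f'|\le2N|h|+|\theta|\le5/(2q)$. So $|f_m'|\ge|m|/(6q)$ when $|m|\ge3$. For such $m$, two integrations by parts show that the integral is
$$
\ll\int_\R\Big(\frac{|\chi''|}{|f_m'|^2}+\frac{|h\chi'|}{|f_m'|^3}+\frac{h^2\chi}{|f_m'|^4}\Big)\dd u\ll\frac{q+|h|q^3+Nh^2q^4}{m^2}\ll\frac q{m^2},
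$$
because $q^2|h|\le Nq|h|\le1$. These terms contribute $\OO(\sqrt q)$ in total.

For $|m|\le2$ we replace $\chi$ by the indicator function of $[0,N]$, again at a total cost $\OO(\sqrt q)$. Let $m=\pm1$ or $\pm2$. If $N\le1/(4q|h|)$, then $|f_m'|\ge1/(4q)$ on $[0,N]$ and the integral is $\OO(q)$. Otherwise it is $\OO(|h|^{-1/2})=\OO(\sqrt{qN})$. This proves~\eqref{major}.

Since $s>\frac12$, partial summation yields
\begin{equation}\label{major2}
F_{s,N}(x,t)-F_{s,q}(x,t)=\frac g{\sqrt q}\int_q^N\ee(f(u))\,\frac{\dd u}{u^s}+\OO(q^{\frac12-s})\qquad(q\le N\le B).
\end{equation}
Note that $2q/3\le L\le|h|^{-1/2}\le2B$.

If $s=1$, Lemma~\ref{lem:int} shows that the integral in~\eqref{major2} is $\log(\min(N,L)/q)+\OO(1)$. Both~\eqref{block1} and~\eqref{block2} follow.

Let $s<1$. The integral over $[0,q]$ is $\OO(q^{1-s})$. By~\eqref{second}, the integral over $[B,\infty)$ is $\ll\sqrt{qB}\,B^{-s}\le q^{1-s}$. This gives~\eqref{block1}. The upper bound in~\eqref{block2} follows from Lemma~\ref{lem:int}. The lower bound is trivial if $L\le10q$. Otherwise take $N=L/10\in[q,B]$. Then $\re\ee(f(u))\ge\frac12$ on $[0,N]$, so the integral over $[0,N]$ has modulus $\gg L^{1-s}$.
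\end{proof}

By~\eqref{cf}, the lemma applies with $p/q=P_n/Q_n$ and $B=Q_{n+1}$. Thus
\begin{equation}\label{blocks}
F_{s,Q_{n+1}}(x,t)-F_{s,Q_n}(x,t)=W_n+\OO(\eta_n),
\end{equation}
and the sequence $(F_{s,Q_n}(x,t))_n$ converges if and only if $\sum W_n$ does. By~\eqref{block2}, the oscillation of $F_{s,N}(x,t)$ on $Q_n\le N\le Q_{n+1}$ tends to $0$ if and only if $w_n\to0$. This proves part $(i)$.

\subsection{Proof of part $(ii)$}

We first show that $\Psi_s$ has a real zero for some $s\in(\frac12,\frac34)$. Let $y>0$. In the integral defining $\Phi_s(1,-y)$, we deform the path into the ray $-\rho\R_+$ followed by the line $y+\rho\R$. This gives
$$
\Psi_s(-y)=e^{-i\pi(1-s)}\Psi_s(y)+\rho e^{-i\pi y^2}\int_\R\frac{e^{-\pi v^2}}{(y+\rho v)^s}\dd v.
$$
By~\eqref{ell}, as $y\to\infty$ and uniformly in $s\in[\frac12,\frac34]$,
$$
\frac{y^{1-s}\,\Psi_s(-y)}{\overline{\ell_s}}=1+\frac{\rho}{\overline{\ell_s}}\,y^{1-2s}e^{-i\pi y^2}+o(1).
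$$
Consider the rectangle $\frac12\le s\le\frac34$, $2k\le y^2\le2k+2$, where $k$ is a large integer. On the side $s=\frac12$, the main term is $1+i\sqrt2e^{-i\pi y^2}$, which turns once around $0$ at distance at least $\sqrt2-1$. On the other three sides its real part is at least $\frac12$, because $\arg(\rho/\overline{\ell_s})\in[\frac{3\pi}8,\frac\pi2]$ and $y^{-1/2}\to0$. The image of the boundary therefore has nonzero winding number, and $\Psi_s(-y)=0$ at some interior point. We fix such a point $(s,y)$.

Let $n_1<n_2<\cdots$ be large even integers. Choose $x$ such that $Q_{n+1}\asymp Q_n^{s/(1-s)}$ when $n$ is one of the $n_k$, all other partial quotients being $1$. Then $c_{n_k}\asymp1$, and $c_n\ll\eta_n$ for the other $n$. For $n=n_k$, we have $(y+1)\sqrt{h_n}<1/(2Q_n)$. So the $t$ which satisfy $|\theta_n/\sqrt{h_n}+y|\le2^{-k}$ form a $1/Q_n$-periodic union of closed intervals of length $2^{1-k}\sqrt{h_n}$. If $(n_k)$ increases fast enough, each such interval contains one of the next generation, and some $t$ satisfies all these conditions. For this $t$, we have $w_{n_k}\gg_y1$, while $W_{n_k}\ll_y2^{-k}$ by~\eqref{scale}. Together with~\eqref{Wwc}, this shows that $\sum|W_n|<\infty$. By part $(i)$, $F_s(x,t)$ diverges. \qed

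\subsection{The remaining parameters}\label{sec:rest}

Let $x=p/q$ be reduced. By Fourier inversion,
$$
e^{i\pi k^2p/q}=q^{-1/2}\sum_rg(p/q,r)\,\ee(-rk/q),
$$
where $r$ runs over $\Z+pq/2$ modulo $q$. So for $0<s\le1$, the series $F_s(p/q,t)$ diverges if and only if $qt\in\Z+pq/2$.

If $x$ is irrational and $0<s\le\frac12$, then $F_s(x,t)$ diverges for all $t$. Indeed, let $M=\lfloor Q_n/100\rfloor$. The maximum of $|S_M(x,\cdot)|$ is at least $\sqrt M$, by Parseval's identity. Every real number is within $2/Q_n$, modulo $1$, of some $t+dx$ with $0\le d<Q_n$. By Bernstein's inequality, there is thus such a $d$ with
$$
|S_{d+M}(x,t)-S_d(x,t)|=|S_M(x,t+dx)|\ge\tfrac12\sqrt M.
$$
But convergence would imply $S_N(x,t)=o(N^s)$, by Kronecker's lemma.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Equivalence of $(a)$ and $(b)$, and the identity}

We need the case $q=1$ of Lemma~\ref{lem:block}, in the following form.

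\begin{lem}\label{lem:short}
Let $y\in(-1,1)$ be irrational and let $\delta=1-|y|$.

$(i)$ If $M\le1/|y|$, then $F_{s,M}(y)\ll1+|F_{s,1/|y|}(y)|$.

$(ii)$ If $M\le1/\delta$, then $F_{s,M}(y)\ll1$, and $F_{s,M}(y,t)\ll1+\lambda_s(\delta^{-1/2})$ for all $t$.

$(iii)$ If $y>0$, then $|F_{s,1/\delta}(y,t)|=|\Phi_s(-\delta,\{t\}-\frac12)|+\OO(1)$.
\end{lem}

\begin{proof}
For $(i)$, apply Lemma~\ref{lem:block} with $p=r=t=0$ and $B=1/|y|$, and use~\eqref{Phi0}. For $(ii)$ and $(iii)$, apply it with $p=\si(y)$, $\theta=\{t\}-\frac12$ and $B=1/\delta$. Then $\frac23\le L\le\delta^{-1/2}$, and $L\le2$ when $t=0$.
\end{proof}

Put $N_J=1/(\beta_J\delta_J)$. Then $N_J\ge1/\beta_J\to\infty$, and Theorem~\ref{th:iter} gives
\begin{equation}\label{key}
F_{s,N}(x,t)=\Sigma_J(x,t)+\omega_J\beta_J^{s-\frac12}\big(F_{s,N\beta_J}(x_J,t_J)+\OO(1)\big)\qquad(N\ge N_J).
\end{equation}
Take $t=0$ and $N=N_J$. Since $N_J\beta_J=1/\delta_J$, Lemma~\ref{lem:short}$(ii)$ yields
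$$
\Sigma_J(x)=F_{s,N_J}(x)+\OO\big(\beta_J^{s-\frac12}\big).
$$
Hence $(a)$ implies $(b)$ and~\eqref{identity}.

For the converse, we control the partial sums between $N_J$ and $N_{J+1}$. Let $y=x_J$, and note that $\beta_JN_{J+1}=1/(|y|\delta_{J+1})$. For $1/|y|\le M\le\beta_JN_{J+1}$, we apply~\eqref{onestep} at $y$ and Lemma~\ref{lem:short}$(ii)$ at $T(y)=x_{J+1}$. We get
$$
F_{s,M}(y)=\Omega_s(y)+\OO(1).
$$
This holds in particular for $M=1/|y|$. By Lemma~\ref{lem:short}$(i)$, we deduce that $F_{s,M}(y)\ll1+|\Omega_s(y)|$ for all $M\le\beta_JN_{J+1}$. Inserting this in~\eqref{key}, we obtain
$$
|F_{s,N}(x)-\Sigma_J(x)|\ll\beta_J^{s-\frac12}+|\Sigma_{J+1}(x)-\Sigma_J(x)|\qquad(N_J\le N\le N_{J+1}).
$$
For large $N$, we use the largest $J$ such that $N_J\le N$, which tends to infinity with $N$. Thus $(b)$ implies $(a)$.

\subsection{Equivalence of $(a)$ and $(c)$}

We apply Theorem~\ref{th:crit}$(i)$ with $t=0$. If $P_nQ_n$ is odd, then $|\theta_n|=1/(2Q_n)$, so $L_n\le2Q_n$ and $|W_n|\ll w_n\ll\eta_n$. If $P_nQ_n$ is even, then $r_n=\theta_n=0$, and~\eqref{Phi0} gives
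$$
W_n=C_s\,g(P_n/Q_n,0)\,e^{(-1)^ni\pi(1-s)/4}\,w_n.
$$
So the convergence of $\sum W_n$ already implies that $w_n\to0$. In the even case, \eqref{cf} also shows that $w_n=c_n+\OO(\eta_n)$ if $s<1$, and that $w_n=\frac12c_n+\OO(\eta_n)$ if $s=1$. Hence $\sum W_n$ converges if and only if $(c)$ holds. \qed

\section{Proof of Theorem~\ref{th:twist}}

By~\eqref{key} with $N=N_J$,
\begin{equation}\label{key2}
|\Sigma_J(x,t)-F_{s,N_J}(x,t)|=\beta_J^{s-\frac12}\big(|F_{s,1/\delta_J}(x_J,t_J)|+\OO(1)\big).
\end{equation}
We write $x_{j+1}=2d_j-1/x_j$, where the $d_j$ are nonzero integers.

\subsection{Proof of parts $(i)$ and $(ii)$}

If $|x_J|<\frac12$, then $1/\delta_J<2$ and the right-hand side of~\eqref{key2} is $\OO(\beta_J^{s-1/2})$. This proves $(i)$.

For $(ii)$, by Lemma~\ref{lem:short}$(ii)$ it is enough to show that $\beta_J^{s-1/2}\lambda_s(\delta_J^{-1/2})\to0$. For large $J$, let $a\le J$ be the largest index such that $|x_{a-1}|<\frac12$. Then $a\to\infty$ with $J$. We have $\beta_J\le\beta_a$, and $\delta_J\ge\delta_a$ by~\eqref{delta}.

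The products $b_j=x_0\cdots x_{j-1}$ satisfy $b_{j+2}=2d_jb_{j+1}-b_j$. So $b_j\equiv q_jx\pmod1$, where the integers $q_j$ obey the same recurrence with $q_0=0$ and $q_1=1$. By induction, $|q_j|$ is strictly increasing and $q_{j+1}b_j-q_jb_{j+1}=1$. Hence
$$
|q_{j+1}-q_jx_j|=1/\beta_j.
$$
For $j=a-1$, this gives $|q_a|\le2/\beta_{a-1}\le1/\beta_a$. For $j=a$, it then shows that $q=|q_{a+1}-\si(x_a)q_a|$ satisfies $1\le q\le2/\beta_a$.

Choose $n$ such that $Q_n\le q<Q_{n+1}$. By the best approximation property of the convergents,
$$
\beta_a\delta_a=|b_{a+1}-\si(x_a)b_a|\ge\|qx\|\ge|Q_nx-P_n|\ge\frac1{2Q_{n+1}}.
$$
Thus $n\to\infty$ with $J$. Moreover $\beta_a\le2/Q_n$ and $1/\delta_a\le4Q_{n+1}/Q_n$. It follows that $\beta_J^{s-1/2}\lambda_s(\delta_J^{-1/2})\ll c_n\to0$. The last assertion of $(ii)$ follows from~\eqref{Wwc} and Theorem~\ref{th:crit}$(i)$.

\subsection{Proof of part $(iii)$}

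Every sequence $(d_j)$ of positive integers which is not eventually equal to $1$ comes from an irrational $x$, and then $\frac1{2d_j}<x_j<\frac1{2d_j-1}$. If $d_a=\dots=d_{a+K-1}=1$, then $1/\delta_a>K$ by~\eqref{delta}. We take alternately a very large digit $d_{a-1}$ and a very long string of digits $1$. This produces an $x$ and an infinite set $\mathcal A$ of indices $a$ along which
\begin{equation}\label{choice}
2^ax_{a-1}\to0,\qquad\delta_a\to0,\qquad\beta_a^{s-\frac12}\lambda_s(\delta_a^{-1/2})\to\infty.
\end{equation}

By induction on $j$, the interval $[0,1)$ splits into at most $2^j/\beta_j$ intervals on each of which $\tau_j$ is an affine function of $t$ of slope $1/\beta_j$. On each of the intervals of rank $a-1$, the function $t_a$ is affine of slope $1/\beta_a$. So the set
$$
E_a=\{t\in[0,1):\tfrac14\le\tau_a<\tfrac12\}
$$
has measure $\frac14+\OO(2^ax_{a-1})$. The $t$ which belong to $E_a$ for infinitely many $a\in\mathcal A$ thus form a set of measure at least $\frac14$. By Carleson's theorem, $F_s(x,t)$ converges for almost all of them. We fix such a $t$, and a large $a\in\mathcal A$ with $t\in E_a$.

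Starting from $j=a$, and as long as $\tau_j<\frac12$, we have $\tau_j/\tau_a=\delta_j/\delta_a=\beta_a/\beta_j$. Indeed, these relations imply $\delta_j\le2\delta_a$, hence $x_j>\frac12$ and $\tau_j/x_j<1$, so they also hold at $j+1$. As $\beta_j\to0$, there is a first $J>a$ such that $\tau_J\ge\frac12$. It satisfies
$$
\beta_J\ge\beta_a/4,\qquad\delta_J\le4\delta_a,\qquad0\le\tau_J-\tfrac12\le\tau_J-\tau_{J-1}=\tau_{J-1}\delta_J.
$$
In particular $\tau_J-\frac12=o(\sqrt{\delta_J})$. By Lemma~\ref{lem:short}$(iii)$, together with~\eqref{scale} and $\Psi_s(0)\ne0$ when $s<1$, we get $|F_{s,1/\delta_J}(x_J,t_J)|\gg\lambda_s(\delta_a^{-1/2})$. By~\eqref{choice}, the right-hand side of~\eqref{key2} is unbounded. Since $F_{s,N_J}(x,t)$ is bounded, $\Sigma_J(x,t)$ is not. \qed

\section{Proof of Theorem~\ref{th:allt}}

Let $K$ be a large constant depending only on $s$. By~\eqref{ell}, we may assume that $|y^{1-s}\Psi_s(y)-\ell_s|\le|\ell_s|/6$ for $y\ge K$. We call an index $n$ \emph{long} if $R_n=Q_{n+1}/Q_n\ge K^4$. For the other indices, $|W_n|\ll c_n\ll\eta_n$. So there are infinitely many long indices.

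For a long index $n$ and $r\in\Z+P_nQ_n/2$, define the interval
$$
I_n(r)=\Big\{\frac r{Q_n}+(-1)^ny\sqrt{|h_n|}\ :\ K\le y\le2K\Big\}.
$$
Its points are at distance less than $1/(2Q_n)$ from $r/Q_n$, so that $r_n=r$ for $t\in I_n(r)$. Let $\zeta_n=e^{(-1)^ni\pi(1-s)/2}$. We call $I_n(r)$ \emph{good} if $\re\big(\zeta_n\,g(P_n/Q_n,r)\big)\ge\frac13$. By~\eqref{cf} and~\eqref{scale}, on a good interval we have
\begin{equation}\label{good}
\re W_n\ge\kappa\,c_n,\qquad\text{where }\kappa=\tfrac16|\ell_s|(2K)^{s-1}.
\end{equation}

\begin{lem}\label{lem:good}
If $n<m$ are long indices, then every interval $I$ of length $K\sqrt{|h_n|}$ contains a good interval $I_m(r)$.
\end{lem}

\begin{proof}
Write $p/q=P_m/Q_m$, $g(r)=g(p/q,r)$ and $\Delta=Q_np-P_nq$. By the remark after~\eqref{cf}, $|\Delta|/q$ lies between $1/(2Q_{n+1})$ and $1/Q_{n+1}$. Choose $r^*\in\Z+pq/2$ such that $r^*/q$ is within $1/(2q)$ of the center of $I$, and let $M=\lfloor K\sqrt{R_n}/4\rfloor$. For $1\le j\le M$, the interval $I_m(r^*+j\Delta)$ is within $(M+1)/Q_{n+1}$ of this center. It is therefore contained in $I$, whose half-length is at least $K\sqrt{R_n}/(\sqrt8\,Q_{n+1})$.

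We apply~\eqref{gshift} with $d=jQ_n$. Here $dp\equiv j\Delta\pmod q$ and $pd^2/q=j^2Q_n\Delta/q+j^2P_nQ_n$. Since $j^2\equiv j\pmod2$, there is a real $\alpha$ such that
$$
g(r^*+j\Delta)=g(r^*)\,\ee(\xi j^2/2+\alpha j),\qquad\xi=-\frac{Q_n\Delta}q,\qquad\frac1{2R_n}\le|\xi|\le\frac1{R_n}.
$$
The second derivative test for sums gives, with absolute constants,
$$
\frac1M\sum_{j=1}^Mg(r^*+j\Delta)^k\ll\frac1{\sqrt{R_n}}+\frac{\sqrt{R_n}}M\ll\frac1K\qquad(k=1,2).
$$
So the numbers $X_j=\re\big(\zeta_m\,g(r^*+j\Delta)\big)\in[-1,1]$ have mean $\OO(1/K)$ and mean square $\frac12+\OO(1/K)$. The mean of $(X_j-\frac13)(X_j+1)$ is then $\frac16+\OO(1/K)$, which is positive for large $K$. Hence $X_j>\frac13$ for some $j$.
\end{proof}

Let $I$ be any open interval. The lemma provides a decreasing sequence of good intervals $I_m\subset I$, indexed by all sufficiently large long $m$. By~\eqref{blocks} and~\eqref{good},
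\begin{equation}\label{large}
\re F_{s,Q_{m+1}}(x,t)\ge\kappa\sum_{n\le m}c_n-C\qquad(t\in I_m),
\end{equation}
where $C$ does not depend on $m$ or $t$. So for each $A>0$, the open set $\{t:\sup_N|F_{s,N}(x,t)|>A\}$ is dense. The first assertion follows from Baire's theorem.

For the second one, note that $w_n\le Q_n^{-1/2}|\theta_n|^{s-1}$. As a function of $t$, this bound has period $1/Q_n$ and mean $\OO(\eta_n)$. Since $I_m$ has length at least $1/Q_{m+1}$, the mean of $\sum_{n>m}|W_n|$ over $I_m$ is bounded independently of $m$. By~\eqref{blocks} and~\eqref{large}, the mean of $\re F_s(x,\cdot)$ over $I_m$ tends to $+\infty$. \qed

\section{Proof of Theorem~\ref{th:dim}}

Put $\nu_0=\frac1{2(1-s)}>1$, so that $w_n=(L_n/Q_n^{\nu_0})^{1-s}$. The two cases of the theorem are $\nu_0>\mu$ and $\nu_0<\mu$. With $\gamma(\nu)=\max(2-\nu,1-\nu/\mu)$, the announced dimension is $(1+\gamma(\nu_0))/(2\nu_0)$.

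\subsection{The upper bound}

Let $1<\nu<\nu_0$ and $\mathcal Q=\{q\ge1:\|2qt\|\le2q^{1-\nu}\}$. If $x\in D_s(t)$ is irrational, then $\sum w_n=\infty$, by Theorem~\ref{th:crit}$(i)$ and~\eqref{Wwc}. So $L_n\ge Q_n^\nu$ for infinitely many $n$, and for these $n$,
\begin{equation}\label{cover}
Q_n\in\mathcal Q,\qquad|x-P_n/Q_n|\le Q_n^{-2\nu}.
\end{equation}
If $\nu_0>\mu$, we can take $\nu>\mu$. Then $\mathcal Q$ is finite, so $D_s(t)$ contains no irrational number. As $t$ is irrational, it contains no rational number either, by Section~\ref{sec:rest}.

Assume now that $\nu_0<\mu$, and let $\epsilon>0$. Each $q\in\mathcal Q\cap(X,2X]$ gives an integer point $(q,a)$ in the parallelogram $|q|\le2X$, $|2qt-a|\le2X^{1-\nu}$. If the integer points of this parallelogram are not collinear, Pick's formula shows that their number is $\ll X^{2-\nu}$. Otherwise they are multiples of one primitive vector $(b,c)$. If $\mathcal Q\cap(X,2X]$ is not empty, we may take $b\ge1$, and then $|t-c/(2b)|\le X^{-\nu}$. This forces $b\gg X^{\nu/\mu-\epsilon}$. In both cases,
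$$
\#\big(\mathcal Q\cap(X,2X]\big)\ll X^{\gamma(\nu)+\epsilon},
$$
where the constants now depend on $t$, $\nu$ and $\epsilon$. Hence $\sum_{q\in\mathcal Q}q^{1-2\nu d}$ converges for $d>(1+\gamma(\nu))/(2\nu)$. By~\eqref{cover}, $\dim_HD_s(t)\le(1+\gamma(\nu))/(2\nu)$. We then let $\nu$ tend to $\nu_0$.

\subsection{The lower bound}

Let $\nu=\nu_0<\mu$, and let $\mathcal Q'$ be the set of even $q\ge2$ such that $\|qt\|\le q^{1-\nu}$. Let $E$ be the set of irrational $x$ such that $|x-p/q|\le q^{-2\nu}$ for infinitely many reduced fractions $p/q$ with $q\in\mathcal Q'$. For large $q$, such a fraction is a convergent $P_n/Q_n$ of $x$, by Legendre's theorem. Since $q$ is even, $|\theta_n|=\|qt\|/q\le q^{-\nu}$. So $L_n\ge Q_n^\nu/2$, and $w_n$ does not tend to $0$. Therefore $E\subset D_s(t)$.

We use the following consequence of the Duffin--Schaeffer theorem of Koukoulopoulos and Maynard~\cite{KM} and of the mass transference principle~\cite{BV}. For $\psi:\mathbb N\to[0,\frac12]$, the set of $x$ such that $|x-p/q|\le\psi(q)/q$ for infinitely many reduced $p/q$ has Hausdorff dimension $\min(1,d_0)$. Here $d_0$ is the infimum of the $d\ge0$ for which $\sum\varphi(q)(\psi(q)/q)^d$ converges, and $\varphi$ is Euler's function.

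We take $\psi(q)=q^{1-2\nu}$ on $\mathcal Q'$, and $\psi(q)=0$ elsewhere. Since $\varphi(q)\gg q^{1-\epsilon}$ and $0<\gamma(\nu)\le1$, it is enough to prove that
$$
\#\big(\mathcal Q'\cap[1,X]\big)\gg X^{\gamma(\nu)-\epsilon}
$$
for arbitrarily large $X$.

If $\nu<2$, some arc of $\R/\Z$ of length $X^{1-\nu}$ contains $2jt$ for $\gg X^{2-\nu}$ integers $j\in[1,X/2]$. Taking differences, we obtain $\gg X^{2-\nu}$ elements of $\mathcal Q'\cap[1,X]$.

Next, let $\nu<\mu'<\mu$. There are arbitrarily large integers $b$ such that $|t-c/b|\le b^{-\mu'}$ for some integer $c$. Put $X=b^{\mu'/\nu}$. Every multiple $q\le X$ of $2b$ satisfies $\|qt\|\le qX^{-\nu}\le q^{1-\nu}$. This gives $\gg X^{1-\nu/\mu'}$ elements of $\mathcal Q'\cap[1,X]$. Letting $\mu'$ tend to $\mu$ completes the proof. \qed

\def\refname{Bibliography}
\begin{thebibliography}{99}

\bibitem{BCS} R. C. Baker, C. Chen and I. E. Shparlinski, \emph{Large Weyl sums and Hausdorff dimension}, arXiv:2108.10439.

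\bibitem{BENV} V. Banica, D. Eceizabarrena, A. R. Nahmod and L. Vega, \emph{Multifractality and intermittency in the limit evolution of polygonal vortex filaments}, arXiv:2309.08114.

\bibitem{Bar} A. Barron, \emph{An $L^4$ maximal estimate for quadratic Weyl sums}, arXiv:2011.09885.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. \textbf{164} (2006), 971--992.

\bibitem{Cel} F. Cellarosi, \emph{Limiting curlicue measures for theta sums}, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{47} (2011), 466--497.

\bibitem{CCU} F. Chamizo, A. C\'ordoba and A. Ubis, \emph{Fourier series in BMO with number theoretical implications}, arXiv:1812.08747.

\bibitem{Chen} X. Chen, \emph{Talbot effect for the periodic Benjamin--Ono equation}, arXiv:2608.02567.

\bibitem{FJK} H. Fiedler, W. Jurkat and O. K\"orner, \emph{Asymptotic expansions of finite theta series}, Acta Arith. \textbf{32} (1977), 129--146.

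\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of Diophantine approximation II}, Acta Math. \textbf{37} (1914), 193--239.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. \textbf{192} (2020), 251--307.

\bibitem{Mor} L. J. Mordell, \emph{The approximate functional formula for the theta function}, J. London Math. Soc. \textbf{1} (1926), 68--72.

\bibitem{RS} T. Rivoal and S. Seuret, \emph{Hardy--Littlewood series and even continued fractions}, J. Anal. Math. \textbf{125} (2015), 175--225. Statements are numbered as in arXiv:1211.5426.

\bibitem{Sch} F. Schweiger, \emph{Continued fractions with odd and even partial quotients}, Arbeitsber. Math. Inst. Univ. Salzburg \textbf{4} (1982), 59--70.

\bibitem{SU} S. Seuret and A. Ubis, \emph{Local $L^2$-regularity of Riemann's Fourier series}, Ann. Inst. Fourier \textbf{67} (2017), 2237--2264.

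\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second edition, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
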